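# A short proof of the flat descent criterion in Berkovich geometry

Claude

*Autonomous unpublished manuscript*

This article gives a new proof of Daylies's criterion for a pseudo-functor on affinoid spaces to be a stack for the flat topology. We show directly that a flat surjection acquires a section after a polyradius extension, a finite flat cover, a finite G-covering and a second finite flat cover. The criterion then follows formally.

## 1. Introduction

### 1.1. Motivation

Faithfully flat descent of coherent modules is due to Bosch and Görtz [BG] for rigid spaces and to Ducros [Duc21] for Berkovich spaces. Daylies [Day] turned Ducros's strategy into a criterion valid for every pseudo-functor: flat descent can be tested on three elementary classes of morphisms. This is the central theorem of [Day]. The other main results of that article either apply it or repeat its reductions.

Those reductions rest on two deep results. One is the existence of quasi-finite flat multisections [Duc18, 9.1.3]. The other is a factorization theorem for Cohen–Macaulay morphisms [Duc18, 8.4.6], which refines the analytic version of Zariski's main theorem [Duc07]. They lead to the quasi-étale case, which is then treated with Galois coverings. In the strict setting, the other standard route to flat descent goes through the flattening theorem for formal models [BL].

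Our proof needs none of these results, and no theory of dimension, depth or étale morphisms. Besides the basic theory of affinoid spaces, it uses two textbook facts about their reduction and Robinson's classical theorem on algebraically closed valued fields.

### 1.2. Our methods

Let $Y\to X$ be a flat surjection of affinoid spaces. After a polyradius extension, $Y$ is a closed subspace of a unit polydisc over $X$. The argument then has two steps.

- Suppose that the fibre over a point $x$ meets the *open* unit polydisc. A slight shrinking of the radii makes one monomial dominate any given equation, and this lets us remove a variable. When no equation is left, flatness makes the algebra of $Y$ generically free over the polydisc. Setting the remaining variables equal to constants gives a finite flat multisection near $x$.

- In general the fibre may miss the open polydisc, and we move the centre. An ultrafilter reduces the choice of a new centre to finitely many polynomial inequalities in a valued field. Robinson's theorem solves them.

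Several ingredients have precedents. The generic freeness argument is the starting point of the dévissage of Raynaud and Gruson [RG], whose analytic form is in [Duc18, Chapter 8]. Finite maps to relative polydiscs near interior points are constructed, by another method, in [FF, §3]. The link between filters and valuations goes back to Huber [Hub] and to van der Put and Schneider [PS]. Ducros already uses elimination over valued fields to control boundary phenomena [Duc18, Chapter 7]. Rings in which all monic polynomials have roots are a familiar tool for the fppf topology [Sch]. The formal part of the proof is due to Giraud [Gir].

### 1.3. Main results and overview

Let $k$ be a complete non-archimedean field, possibly trivially valued. Let $\mathsf C$ be the category of all $k$-affinoid spaces, strict or not. An *elementary cover* is a morphism of $\mathsf C$ of one of the following kinds:

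1. a projection $X_r\to X$, where $r$ is a $k$-free polyradius;
2. a finite, flat and surjective morphism;
3. a G-covering $\coprod_{i=1}^m X_i\to X$ by finitely many affinoid domains.

**Theorem 1** (Daylies [Day, Théorème 1]). *Let $\Psi$ be a pseudo-functor on $\mathsf C$. If every elementary cover is of effective descent for $\Psi$, then so is every flat and surjective morphism of $\mathsf C$.*

In Section 2 we deduce this theorem, and its variant for full faithfulness, from the following geometric statement. We do not revisit the applications given in [Day].

**Theorem 2.** *Let $p:Y\to X$ be a flat and surjective morphism of $\mathsf C$. There is a chain of elementary covers*
$$Z\longrightarrow U\longrightarrow X'\longrightarrow X_r\longrightarrow X,$$
*of kinds (2), (3), (2), (1) from left to right, whose composite factors through $p$.*

Theorem 2 is proved in Section 3. A version with a longer chain is implicit in [Duc21] and [Day]. The analogue for schemes is [Stacks, Tag 05WN].

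### 1.4. Notation and technical reminders

**1.4.1. General setting.** We take the basic theory of affinoid spaces from [Ber] and [BGR]. We write $\mathcal O(X)$ for the algebra of $X$. For $X=\mathcal M(A)$, we put $\mathbb D^n_X=\mathcal M(A\{T_1,\dots,T_n\})$.

Let $X$ be strictly affinoid over a non-trivially valued field. A *rational domain* of $X$ is a domain $\{|f_1|,\dots,|f_m|\le |f_0|\}$, where $f_0,\dots,f_m$ generate the unit ideal. Rational domains are strictly affinoid and stable under pullback. A rational domain of a rational domain is rational, and every point has a basis of rational neighbourhoods.

**1.4.2. Polyradii.** A polyradius $r$ is *$k$-free* if its entries are linearly independent in $\mathbb Q\otimes(\mathbb R_{>0}/|k^\times|)$. The $k$-affinoid algebra $k_r=k\{r^{-1}T,rT^{-1}\}$ is then a field, and we put $X_r=X\times_k\mathcal M(k_r)$. Given finitely many $k$-affinoid spaces, one can choose $r$ so that $k_r$ is non-trivially valued and all these spaces become strictly $k_r$-affinoid [Ber, §2.1].

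**1.4.3. Flatness.** Flatness is meant in the sense of [Duc18, Chapter 4]. We use only its first properties.

- It is preserved by base change, by ground field extension and by restriction to affinoid domains.
- If $\mathcal M(B)\to\mathcal M(A)$ is flat, then $B$ is a flat $A$-module [Duc18, 4.2.1].
- If $A$ is affinoid and $A'$ is an $A$-algebra which is free of finite positive rank, then $A'$ is affinoid and $\mathcal M(A')\to\mathcal M(A)$ is finite, flat and surjective. We call such a morphism a *free cover*.

**1.4.4. Reduction.** Let $A$ be strictly affinoid over a non-trivially valued field. Its reduction $\widetilde A$ is the ring of functions with $|f|\le1$ on $\mathcal M(A)$, modulo those with $|f|<1$ on $\mathcal M(A)$. The reduction of $A\{T\}$ is $\widetilde A[T]$. We use the following two facts.

- **(R1)** A homomorphism $A\to B$ of strictly affinoid algebras is finite if and only if $\widetilde A\to\widetilde B$ is finite [BGR, 6.3.5/1].
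- **(R2)** The map $\mathcal M(A)\to\operatorname{Spec}\widetilde A$, $x\mapsto\{\tilde f:|f(x)|<1\}$, is surjective [Ber, 2.4.4(i)].

**1.4.5. Robinson's theorem.** *Let $L^+$ be a valuation ring of a field $L$, and let $K\subset L$ be an algebraically closed subfield not contained in $L^+$. Let $Q_1,\dots,Q_m\in K[T_1,\dots,T_n]$. If the conditions $Q_i(t)\in L^+$ have a common solution $t\in L^n$, then they have one in $K^n$.*

This is the model completeness of algebraically closed non-trivially valued fields [Rob], applied to $K$ and an algebraic closure of $L$.

## 2. The stack criterion

Fix a pseudo-functor $\Psi$ on $\mathsf C$. A *sieve* on $X$ is a collection $\mathcal R$ of morphisms $t:S\to X$ which is stable under precomposition. Let $\Psi(\mathcal R)$ be the category of families $(\xi_t\in\Psi(S))_{t\in\mathcal R}$, equipped with isomorphisms $s^*\xi_t\simeq\xi_{ts}$ compatible with composition.

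Write $\langle p\rangle$ for the sieve of morphisms that factor through $p:Y\to X$. Then $\Psi(\langle p\rangle)$ is equivalent to the category of descent data relative to $p$ [Vis, Proposition 4.5]. Thus $p$ is *of effective descent* when $\Psi(X)\to\Psi(\langle p\rangle)$ is an equivalence, and *of descent* when this functor is fully faithful.

### 2.1. Effective descent

Call a sieve $\mathcal R$ on $X$ *effective* if $\Psi(S)\to\Psi(t^*\mathcal R)$ is an equivalence for every morphism $t:S\to X$. Here $t^*\mathcal R=\{s: ts\in\mathcal R\}$. Pullbacks of effective sieves are effective.

**Lemma 2.1** (Giraud). *Let $\mathcal R\subset\mathcal R'$ be sieves on $X$ such that $t^*\mathcal R$ is effective for every $t\in\mathcal R'$. Then $\mathcal R$ is effective if and only if $\mathcal R'$ is. In particular:*

- *(a) a sieve containing an effective sieve is effective;*
- *(b) if $u,v$ are composable and $\langle u\rangle,\langle v\rangle$ are effective, then $\langle uv\rangle$ is effective.*

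*Proof.* The hypothesis is stable under base change, so it suffices to show that the restriction $\Psi(\mathcal R')\to\Psi(\mathcal R)$ is an equivalence.

Take $\xi\in\Psi(\mathcal R)$ and $t:S\to X$ in $\mathcal R'$. The pullback of $\xi$ to $t^*\mathcal R$ descends to an object $\xi'_t$ of $\Psi(S)$, unique up to a unique compatible isomorphism. By this uniqueness, the $\xi'_t$ form an object of $\Psi(\mathcal R')$ extending $\xi$. Likewise, a morphism over $\mathcal R$ between two objects of $\Psi(\mathcal R')$ descends uniquely to each such $S$, and so extends uniquely to $\mathcal R'$.

Assertion (a) is a special case. For (b), let $t=us$ belong to $\langle u\rangle$. Then $t^*\langle uv\rangle$ contains $s^*\langle v\rangle$, so it is effective by (a). Now apply the first assertion to $\langle uv\rangle\subset\langle u\rangle$. ∎

*Proof of Theorem 1, assuming Theorem 2.* Each kind of elementary cover is stable under base change in $\mathsf C$. By hypothesis, elementary covers therefore generate effective sieves. By (b), so does the composite $Z\to X$ of Theorem 2. Its sieve is contained in $\langle p\rangle$, which is thus effective by (a). ∎

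### 2.2. Full faithfulness

Replace "an equivalence" by "fully faithful" in the definition of an effective sieve, and keep only the part of the proof of Lemma 2.1 that concerns morphisms. The same deduction gives Daylies's criterion for prestacks.

**Theorem 2.2.** *If every elementary cover is of descent for $\Psi$, then so is every flat and surjective morphism of $\mathsf C$.*

## 3. Refining a flat surjection

Let $p:Y\to X$ be a morphism of affinoid spaces and $U$ an affinoid $X$-space. We say that $p$ *has a multisection over $U$* if there are a free cover $Z\to U$ and an $X$-morphism $Z\to Y$. By base change, $p$ then has a multisection over every affinoid $U$-space.

**Proposition 3.1.** *Suppose that $k$ is non-trivially valued. Let $p:Y\to X$ be a flat and surjective morphism of strictly $k$-affinoid spaces. There is a free cover $X'\to X$ such that $X'$ is a finite union of rational domains over each of which $p$ has a multisection.*

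### 3.1. Reduction to the strict case

Proposition 3.1 implies Theorem 2. Indeed, choose $r$ as in 1.4.2 for $X$ and $Y$, and apply the proposition over $k_r$ to the flat surjection $Y_r\to X_r$. We obtain a free cover $X'\to X_r$, finitely many rational domains $U_i$ covering $X'$, and free covers $Z_i\to U_i$ with $X_r$-morphisms $Z_i\to Y_r$.

Since $k_r$ is $k$-affinoid, all these spaces belong to $\mathsf C$, and the $U_i$ are $k$-affinoid domains of $X'$. The required chain is
$$\coprod Z_i\to\coprod U_i\to X'\to X_r\to X.$$

From now on, $k$ is non-trivially valued and all affinoid spaces are strict.

### 3.2. The case of a fibre meeting the open polydisc

**Lemma 3.2.** *Let $p:Y=\mathcal M(B)\to X=\mathcal M(A)$ be flat, let $y\in Y$, and put $x=p(y)$. Suppose that there is a finite $X$-morphism $(T_1,\dots,T_n):Y\to\mathbb D^n_X$ with $|T_j(y)|<1$ for all $j$. Then $p$ has a multisection over a rational neighbourhood of $x$.*

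*Proof.* Put $R=A\{T\}$, so that $B$ is a finite $R$-module. Consider the prime ideals
$$\mathfrak p=\ker\big(A\to\mathcal H(x)\big),\qquad \mathfrak q=\ker\big(R\to\mathcal H(x)\{T\}\big).$$
We have $\mathfrak q=\mathfrak pR$. Indeed, $\mathfrak p$ is closed and finitely generated, so by the open mapping theorem null sequences in $\mathfrak p$ lift to null sequences along a surjection $A^m\to\mathfrak p$.

We argue by induction on $n$. If $n=0$, the ring $B_{\mathfrak q}$ maps to $\mathcal H(y)$, so we are in the first case below.

*First case: $B_{\mathfrak q}\neq0$.* Lift a basis of $B_{\mathfrak q}/\mathfrak qB_{\mathfrak q}$. By Nakayama's lemma we get an exact sequence
$$0\to N\to R_{\mathfrak q}^d\to B_{\mathfrak q}\to0,\qquad d\ge1.$$
It stays exact modulo $\mathfrak p$, because $B_{\mathfrak q}$ is flat over $A$. As $\mathfrak q=\mathfrak pR$, this gives $N/\mathfrak qN=0$, and hence $N=0$. So there is $h\in R\setminus\mathfrak q$ such that $B[1/h]$ is free of rank $d$ over $R[1/h]$.

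The valuation ring $k^\circ$ is infinite, and a nonzero Tate series in one variable has finitely many zeros. By induction on the number of variables, a nonzero element of $\mathcal H(x)\{T\}$ cannot vanish on all of $(k^\circ)^n$. We can therefore choose $a\in(k^\circ)^n$ such that $h(a)\in A$ is nonzero at $x$.

Let $U$ be a rational neighbourhood of $x$ on which $h(a)$ is invertible. The evaluation map $R\to\mathcal O(U)$, $T\mapsto a$, factors through $R[1/h]$. Hence $B\otimes_R\mathcal O(U)$ is free of rank $d$ over $\mathcal O(U)$. It is the algebra of the closed subspace $\{T=a\}$ of $Y\times_XU$, which is the required multisection.

*Second case: $B_{\mathfrak q}=0$.* Some series $g=\sum g_\mu T^\mu\in R\setminus\mathfrak q$ then maps to zero in $B$. Let $I$ be the finite set of indices $\mu$ for which $|g_\mu(x)|$ is maximal. Since $|k^\times|^{\mathbb Q}$ is dense in $\mathbb R_{>0}$, we can choose radii $\rho_j\in|k^\times|^{\mathbb Q}$, as close to $1$ as we wish, such that
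$$|T_j(y)|<\rho_j<1$$
and such that the numbers $\rho^\mu$, for $\mu\in I$, are pairwise distinct.

If the radii are close enough to $1$, the maximum of $|g_\mu(x)|\rho^\mu$ is attained only on $I$, and thus at a single index $\nu$. Since $\|g_\mu\|\to0$, we may replace $X$ by a rational neighbourhood of $x$, and $Y$ by its preimage, so that
$$|g_\mu|\rho^\mu<|g_\nu|\rho^\nu\quad\text{on }X,\text{ for all }\mu\ne\nu.$$
As $g=0$ on $Y$, it follows that no point of $Y$ satisfies all the equalities $|T_j|=\rho_j$.

Choose $e\ge1$ and $c_j\in k^\times$ with $|c_j|=\rho_j^e$, and put
$$s_j=T_j^e/c_j,\qquad V=\{|s_1|,\dots,|s_n|\le1\}\subset Y.$$
Then $y\in V$, and $|s_1\cdots s_n|<1$ on $V$. The domain $V$ is finite over the relative polydisc of polyradius $\rho$. That polydisc is finite over $\mathbb D^n_X$ through $(s_1,\dots,s_n)$, the monomials $T^\mu$ with all $\mu_j<e$ forming a basis. By (R1), the ring $\widetilde{\mathcal O(V)}$ is finite over $\widetilde A[\tilde s_1,\dots,\tilde s_n]$.

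Put $u_j=s_j-s_n$ for $j<n$. In $\widetilde{\mathcal O(V)}$ we have
$$\tilde s_n\prod_{j<n}(\tilde s_n+\tilde u_j)=\tilde s_1\cdots\tilde s_n=0.$$
This is a monic equation for $\tilde s_n$, so $\widetilde{\mathcal O(V)}$ is finite over $\widetilde A[\tilde u_1,\dots,\tilde u_{n-1}]$. By (R1) again, the morphism $(u_1,\dots,u_{n-1}):V\to\mathbb D^{n-1}_X$ is finite.

Moreover $|u_j(y)|<1$ for all $j$, and $V$ is flat over $X$. The induction hypothesis gives a multisection of $V\to X$, and hence of $p$, over a rational neighbourhood of $x$. ∎

### 3.3. End of the proof

We now prove Proposition 3.1. Write $X=\mathcal M(A)$ and $Y=\mathcal M(B)$, and fix a closed immersion $(T_1,\dots,T_n):Y\hookrightarrow\mathbb D^n_X$.

**3.3.1. Passing to an ultrafilter.** Form the tensor product over $A$ of the algebras $A[z]/(f)$, for all monic nonconstant polynomials $f$, and repeat this operation countably many times. In the resulting ring $A_\infty$, every monic nonconstant polynomial has a root. This ring is a filtered union of algebras $A_\lambda$ obtained from $A$ by finitely many of these adjunctions. Each $A_\lambda$ is free of finite positive rank over $A$ and over the smaller members of the family. Put
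$$X_\lambda=\mathcal M(A_\lambda),\qquad B_\infty=B\otimes_AA_\infty,\qquad Y_\infty=\varprojlim\,(Y\times_XX_\lambda),$$
where the limit is taken in topological spaces.

The spaces $Y\times_XX_\lambda$ are compact Hausdorff, and the transition maps are surjective. So $Y_\infty$ is compact and surjects onto each of them. Since $p$ is surjective, $Y_\infty$ also surjects onto each $X_\lambda$. Every $b\in B_\infty$ defines a continuous function $|b|$ on $Y_\infty$.

Call a subset of $Y_\infty$ *split* if it is the preimage of a rational domain, in some $X_\lambda$, over which $p$ has a multisection. If finitely many split sets cover $Y_\infty$, pull the corresponding domains back to a common $X_\lambda$. They cover it, and the proposition holds with $X'=X_\lambda$.

Otherwise, the complements of the split sets have the finite intersection property. There is then an ultrafilter $\mathfrak U$ on $Y_\infty$ which contains no split set. We will derive a contradiction.

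Let $y\in Y_\infty$ be the limit of $\mathfrak U$. We say that a condition holds *almost everywhere* if it holds on a member of $\mathfrak U$. Any condition which holds in a neighbourhood of $y$ holds almost everywhere.

**3.3.2. The associated valuation ring.** The point $y$ defines a multiplicative seminorm on $B_\infty$. Let $L$ be the fraction field of the quotient by its kernel, with the induced absolute value. Let $K\subset L$ be the fraction field of the image of $A_\infty$. The field $K$ is algebraically closed: after rescaling the variable, a monic polynomial over $K$ lifts to a monic polynomial over $A_\infty$. Define
$$L^+=\big\{\,b(y)/b'(y)\ :\ b,b'\in B_\infty,\ \ b'(y)\ne0,\ \ |b|\le|b'|\text{ almost everywhere}\,\big\}.$$

The last condition does not depend on the chosen fraction. Indeed, if $b/b'$ and $c/c'$ have the same value at $y$, then $|b/b'-c/c'|<1$ near $y$. On that neighbourhood, the inequalities $|b/b'|\le1$ and $|c/c'|\le1$ are equivalent.

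By the ultrametric inequality, $L^+$ is a subring of $L$. It is a valuation ring, because one of the inequalities $|b|\le|b'|$ and $|b'|\le|b|$ holds almost everywhere. Since strict inequalities at $y$ persist near $y$, we have
$$\{\alpha\in L:|\alpha|<1\}\ \subset\ L^+\ \subset\ \{\alpha\in L:|\alpha|\le1\}.\tag{$*$}$$
Finally, the coordinates of $\tau=(T_1(y),\dots,T_n(y))$ lie in $L^+$, since $|T_j|\le1$ everywhere.

**3.3.3. Choosing a centre.** Let $\widehat K$ be the completion of $K$ for its absolute value, and $\widetilde K$ their common residue field. The fibre
$$F=\mathcal M(B\,\widehat\otimes_A\widehat K)$$
is a closed subspace of the unit polydisc over $\widehat K$. By (R1) and (R2), its image in $\operatorname{Spec}\widetilde K[T]$ is Zariski closed. Choose polynomials $P_1,\dots,P_m\in K[T]$, with coefficients of absolute value at most $1$, whose reductions define this closed set.

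The maps from $B$ and $\widehat K$ to the completion of $L$ agree on $A$, so they define a point of $F$ with coordinates $\tau$. Hence $|P_i(\tau)|<1$ for all $i$. Since $|K^\times|$ is dense in $\mathbb R_{>0}$, we can choose $c\in K^\times$ with $|c|<1$ and $|P_i(\tau)|<|c|$ for all $i$. By $(*)$, the system
$$t_j\in L^+\quad(1\le j\le n),\qquad P_i(t)/c\in L^+\quad(1\le i\le m)$$
has the solution $t=\tau$ in $L^n$. Also $1/c\notin L^+$, so $K$ is not contained in $L^+$. Robinson's theorem provides a solution $t\in K^n$.

By $(*)$ again, $|t_j|\le1$ and $|P_i(t)|\le|c|<1$. So $\tilde t$ belongs to the image of $F$. In other words, there is a point $y'\in F$ with
$$|(T_j-t_j)(y')|<1\quad\text{for all }j.$$

**3.3.4. Conclusion.** Write $t_j=a_j(y)/a_0(y)$, with $a_0,\dots,a_n$ in some $A_\lambda$. Choose $\varepsilon\in k^\times$ with $|\varepsilon|<|a_0(y)|$, and consider the rational domain
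$$W=\{|a_1|,\dots,|a_n|,|\varepsilon|\le|a_0|\}\subset X_\lambda.$$
It contains the image $x$ of $y$. Its preimage in $Y_\infty$ belongs to $\mathfrak U$, because each $t_j$ lies in $L^+$ and $|\varepsilon|<|a_0|$ near $y$.

The functions $a_j/a_0$ are bounded by $1$ on $W$, so translation by them is an automorphism of $\mathbb D^n_W$. The functions $T_j-a_j/a_0$ therefore define a closed immersion
$$Y\times_XW\hookrightarrow\mathbb D^n_W.$$
The character $A_\lambda\to\widehat K$ induces the point $x\in W$, so it extends to $\mathcal O(W)$, and it sends $a_j/a_0$ to $t_j$. Thus $y'$ maps to a point of $Y\times_XW$ above $x$ at which $|T_j-a_j/a_0|<1$ for all $j$.

Apply Lemma 3.2 to the flat morphism $Y\times_XW\to W$. It shows that $p$ has a multisection over a rational neighbourhood $U$ of $x$ in $W$. The domain $U$ is rational in $X_\lambda$, and it contains $W\cap\Omega$ for some open neighbourhood $\Omega$ of $x$ in $X_\lambda$. The preimages of $W$ and $\Omega$ both belong to $\mathfrak U$. Hence the preimage of $U$ is a split set belonging to $\mathfrak U$, which is a contradiction.

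This proves Proposition 3.1, and with it Theorems 2 and 1. ∎
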